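\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ce}{\mathbb{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ar}{\partial}
\newcommand{\sem}{\setminus}
\newcommand{\hd}{\mbox{H-dim}\;}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Level Curves and $p$ Harmonic Measure\\ in Simply Connected Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\Om\subset\ce$ be bounded and simply connected, let $1<p<\infty$, $p\neq2$, and let $\mu$ be the Riesz measure of a positive $p$ harmonic function vanishing on $\ar\Om$. We give a short proof of the Makarov type theorem of Lewis, Nystr\"om and Poggi-Corradini, in a stronger form. If $p>2$, then $\mu$ is concentrated on a set of $\sigma$ finite length. If $p<2$, then $\mu$ is absolutely continuous with respect to Hausdorff measure with gauge $r(\log 1/r)^\kappa$, for every $\kappa>(p-1)/(2-p)$. Both statements follow by counting dyadic squares, using the fact that a level curve has total curvature $2\pi$. The gradient estimate on which the original proof rests is not needed. We also give a separate short proof of that estimate.
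\end{abstract}

\section{Introduction}

Harmonic measure for a plane domain is the Riesz measure of its Green function. Makarov [Mak85] showed that it has dimension one in every simply connected domain. For general plane domains, Jones and Wolff [JW88] showed that its dimension is at most one, and Wolff [W93] that it lives on a set of $\sigma$ finite length. This paper concerns the corresponding measure for the $p$ Laplacian.

Throughout, $\Om\subset\ce$ is a bounded simply connected domain, $N$ is an open neighborhood of $\ar\Om$, and $1<p<\infty$, $p\ne2$. We write $dA$ for area, $ds$ for arc length, $B(z,r)$ for an open disk, and $d(z,E)$ for the distance from $z$ to $E$. Suppose $\hat u\in W^{1,p}(\Om\cap N)$ is positive and $p$ harmonic, that is,
\begin{equation}
\int|\nabla\hat u|^{p-2}\langle\nabla\hat u,\nabla\theta\rangle\,dA=0
\quad\mbox{for all }\theta\in W_0^{1,p}(\Om\cap N).\tag{1.1}
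\end{equation}
Suppose also that $\hat u$ vanishes on $\ar\Om$ in the Sobolev sense: $\zeta\hat u\in W^{1,p}_0(\Om\cap N)$ for all $\zeta\in C_0^\infty(N)$. Set $\hat u=0$ off $\Om$. The $p$ harmonic measure of $\hat u$ is the finite positive measure $\mu$ on $\ar\Om$ determined by
\begin{equation}
\int|\nabla\hat u|^{p-2}\langle\nabla\hat u,\nabla\phi\rangle\,dA=-\int\phi\,d\mu
\quad\mbox{for all }\phi\in C_0^\infty(N).\tag{1.2}
\end{equation}
For a gauge $\lambda$, the Hausdorff measure $H^\lambda(E)$ is the limit as $\delta\to0$ of $\inf\sum\lambda(r_i)$, taken over covers of $E$ by disks of radii $r_i<\delta$. The gauge $r^\alpha$ gives $H^\alpha$. The dimension $\hd\mu$ is the infimum of those $\alpha$ for which $\mu$ is concentrated on a Borel set of zero $H^\alpha$ measure.

The dimension of $\mu$ was first studied for quasicircles, in [BL05] and [L06]. Lewis, Nystr\"om and Poggi-Corradini [LNP11] then treated all simply connected domains.

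\head{Theorem A.} {\em Put $\lambda(r)=r\exp[A\sqrt{\log(1/r)\log\log(1/r)}\,]$ for $0<r<10^{-6}$.

$(a)$ If $p>2$, then for some $A=A(p)\le-1$, $\mu$ is concentrated on a set of $\sigma$ finite $H^\lambda$ measure.

$(b)$ If $1<p<2$, then for some $A=A(p)\ge1$, $\mu$ is absolutely continuous with respect to $H^\lambda$.}

\medskip
Lewis [L15] later replaced $H^\lambda$ by $H^1$ in $(a)$, and $\log\log$ by $\log\log\log$ in $(b)$. We prove the following.

\head{Theorem 1.} {\em Let $\hat u,\mu$ be as in (1.1), (1.2).

$(a)$ If $p>2$, then $\mu$ is concentrated on a set of $\sigma$ finite $H^1$ measure.

$(b)$ If $1<p<2$ and $\kappa>(p-1)/(2-p)$, then $\mu$ is absolutely continuous with respect to $H^{\lambda_\kappa}$, where $\lambda_\kappa(r)=r(\log1/r)^\kappa$.}

\medskip
For small $r$ we have $\lambda(r)\le r$ if $A<0$, and $\lambda_\kappa(r)\le\lambda(r)$ if $A>0$. So Theorem 1 gives Theorem A$(a)$ for every $A<0$ and Theorem A$(b)$ for every $A>0$. In the same way it recovers part $(a)$ of [L15] and improves part $(b)$. Since $\mu\ne0$ by Harnack's inequality, it also gives the dimension bounds of [LNP11].

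\head{Corollary 1.} {\em $\hd\mu\le1$ for $p>2$, and $\hd\mu\ge1$ for $1<p<2$.}

\medskip
The proof of Theorem A in [LNP11] combines an exponential square estimate for $\log|\nabla u|$ from [BL05], a two sided comparison between $\mu$ and $u$, and a selection of doubling disks. It depends on the following inequality, which is proved there by conformal mapping and a Carleson--Domar recursion.

\head{Theorem 2.} {\em Let $z_0\in\Om$ and $D=\Om\sem\bar B(z_0,d(z_0,\ar\Om)/2)$. Let $u$ be the $p$ capacitary function of $D$, with boundary values $0$ on $\ar\Om$ and $1$ on the circle. Then for some $c=c(p)$,
\[
c^{-1}\frac{u(z)}{d(z,\ar\Om)}\le|\nabla u(z)|\le c\,\frac{u(z)}{d(z,\ar\Om)}\quad\mbox{for all }z\in D.
\]}

Akman [A14] follows the same plan for more general equations. For $p>2$, Akman, Lewis and Vogel [ALV15] avoid Theorem 2, and also treat arbitrary open sets and higher dimensions. They adapt the stopping time and domain modification argument of [W93], using that $\log|\nabla u|$ is a subsolution of the linearized equation. Their theorem does not cover $p<2$.

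Our proof of Theorem 1 uses none of these tools, and one estimate serves for both ranges of $p$. The point is to look at the ordinary Dirichlet integral of $\hat u$, whatever the value of $p$. Because each level curve has total curvature $2\pi$, the Dirichlet integral over $\{\hat u<t\}$ is $O(t)$. Each boundary square near which $\hat u$ exceeds $t$ uses up a fixed multiple of $t^2$ of this integral. So at any one scale there are only $O(1/t)$ such squares, and Theorem 1 follows from Caccioppoli's inequality.

Several ingredients are borrowed. The proof that $\nabla u\ne0$ by the argument principle is standard; see [BL05], [A14]. The pointwise relation (3.2) between $\Delta u$ and curvature is known [Ad15, section 4]. Differentiating integrals over level curves is the method of Longinetti [Lo88] and Alessandrini [Al89], and we claim no novelty for the identity in Lemma 3.1. What appears to be new is its application to $\mu$ through the count in Lemma 3.3. Our proof of Theorem 2 applies the classical length--area method to $u$ and its stream function [AL88]. Its last step, Harnack's inequality for $\log|\nabla u|$, is taken from [LNP11].

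Section 2 contains standard preliminaries, and section 3 proves Theorem 1. Sections 4 and 5 prove Theorem 2 and play no part in the proof of Theorem 1.

\section{Basic Estimates.}

The letter $c$ denotes constants $\ge1$ that depend only on $p$ and may change from line to line. We write $X\approx Y$ if $c^{-1}Y\le X\le cY$. We put
\[
\beta=\frac{p-2}{p-1},
\]
and note that $\ce\sem\Om$ is connected and unbounded.

Besides the comparison principle, we quote the following local facts about $p$ harmonic functions. See [L83], [BI87], [Man88] for $(i)$, and [HKM93, chapters 3 and 6], [L83] for $(ii)$ and $(iii)$. Part $(ii)$ is Maz'ya's boundary estimate, which applies because $\ce\sem\Om$ meets every circle centered on $\ar\Om$.

\head{Lemma 2.1.} {\em $(i)$ A nonconstant $p$ harmonic function $f$ in a plane domain is $C^1$, and is $C^\infty$ where $\nabla f\ne0$. The map $f_x-if_y$ is quasiregular, so its zeros are isolated and have positive index.

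$(ii)$ Let $w\in\ar\Om$. Let $f\ge0$ be $p$ harmonic in $\Om\cap B(w,2r)$ and vanish on $\ar\Om\cap B(w,2r)$ in the Sobolev sense. Then $f$ has a finite supremum $m$ on $\Om\cap B(w,r)$, and $f(z)\le c\,m\,(|z-w|/r)^\alpha$ on that set, where $\alpha=\alpha(p)>0$.

$(iii)$ If $f>0$ is $p$ harmonic in $B(z,2r)$, then $f\approx f(z)$ and $|\nabla f|\le cf(z)/r$ in $B(z,r)$.}

\medskip
For Theorem 1 we need only $(i)$ and the continuity of $\hat u$ in $N$, which follows from $(ii)$.

Choose a closed Jordan domain $G\subset\Om$ whose interior contains the compact set $\Om\sem N$, for instance the image of a large closed subdisk under a Riemann map. Multiplying $\hat u$ by a constant only multiplies $\mu$ by a constant, so we may assume $\hat u\ge1$ on $\ar G$. Define
\begin{equation}
u=1\mbox{ on }G,\qquad u=\min(\hat u,1)\mbox{ on }\Om\sem G,\qquad u=0\mbox{ on }\ce\sem\Om.\tag{2.2}
\end{equation}
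Then $u$ is continuous on $\ce$, equals $\hat u$ near $\ar\Om$, and is $p$ harmonic in $D=\{0<u<1\}$. Write $\Gamma_t=\{u=t\}$.

\head{Lemma 2.3.} {\em We have $\nabla u\ne0$ in $D$. For $0<t<1$, $\Gamma_t$ is a smooth Jordan curve with interior $\{u>t\}$.}

\head{Proof:} By the maximum principle, every component of $\{u>t\}$ meets $G$, and every component of $\{u<t\}$ meets $\ce\sem\Om$. Hence both sets are connected.

The function $u$ is not constant on any component of $D$, since it takes only the values $0,1$ on $\ar D$. By Lemma 2.1$(i)$, all but countably many $t\in(0,1)$ are regular values. For such $t$, $\Gamma_t$ is a finite union of disjoint smooth Jordan curves. Its complement has exactly two components, so it is a single curve, with interior $\{u>t\}$.

As $\nabla u$ is normal to this curve, $u_x-iu_y$ has winding number $-1$ along it. Thus if $t_1<t_2$ are regular values, the indices of the zeros of $u_x-iu_y$ in $\{t_1<u<t_2\}$ sum to zero. These indices are positive, so there are no zeros. Now let $t_1\to0$ and $t_2\to1$. $\Box$

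\medskip
Fix $r_0>0$ so small that for all $w\in\ar\Om$ we have $\bar B(w,8r_0)\subset N$ and $u=\hat u<1$ on this disk.

\head{Lemma 2.4.} {\em If $w\in\ar\Om$, $r\le r_0$, and $m=\max_{\bar B(w,4r)}u$, then $\mu(B(w,2r))\le c\,r^{2-p}m^{p-1}$.}

\head{Proof:} Take $\phi\in C_0^\infty(B(w,4r))$ with $\phi\ge0$, $\phi=1$ on $B(w,2r)$, and $|\nabla\phi|\le1/r$. Testing (1.1) with $u\phi^p$ and using H\"older's inequality gives $\|\phi\nabla u\|_p\le pm\|\nabla\phi\|_p$. Testing (1.2) with the $C^1$ function $\phi^p$ then gives
\[
\mu(B(w,2r))\le p\|\phi\nabla u\|_p^{p-1}\|\nabla\phi\|_p\le p^pm^{p-1}\|\nabla\phi\|_p^p\le c\,r^{2-p}m^{p-1}.\quad\Box
\]

\section{Proof of Theorem 1.}

\noindent{\bf Lemma 3.1.} {\em The function $I(t)=\int_{\Gamma_t}|\nabla u|\,ds$ is affine on $(0,1)$. In particular $M=\sup I$ is finite, and
\[
\int_{\{0<u<t\}}|\nabla u|^2\,dA\le Mt\quad\mbox{for }0<t<1.
\]}

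\noindent{\bf Proof:} The field $n=\nabla u/|\nabla u|$ is the inner unit normal to the level curves. So $k=-\nabla\cdot n$ is their curvature, and $\int_{\Gamma_t}k\,ds=2\pi$ by Lemma 2.3. The equation $\nabla\cdot(|\nabla u|^{p-1}n)=0$ says that $(p-1)\,\ar_n|\nabla u|=k|\nabla u|$. Hence
\begin{equation}
\Delta u=\nabla\cdot(|\nabla u|\,n)=\ar_n|\nabla u|-k|\nabla u|=-\beta k|\nabla u|.\tag{3.2}
\end{equation}
By the divergence theorem and the coarea formula, for $0<t_1<t_2<1$,
\[
I(t_2)-I(t_1)=\int_{\{t_1<u<t_2\}}\Delta u\,dA=-\beta\int_{t_1}^{t_2}\!\int_{\Gamma_t}k\,ds\,dt=-2\pi\beta\,(t_2-t_1).
\]
By the coarea formula again, the integral in the lemma equals $\int_0^tI(\tau)\,d\tau$. $\Box$

\medskip
Let $r=2^{-j}\le r_0$, and let $\mathcal Q_j$ be the family of half open dyadic squares of side $r$ that meet $\ar\Om$. For each $Q\in\mathcal Q_j$ pick $w_Q\in Q\cap\ar\Om$, and put $m_Q=\max_{\bar B(w_Q,4r)}u$.

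\head{Lemma 3.3.} {\em For every $t>0$, at most $cM/t$ squares $Q\in\mathcal Q_j$ satisfy $m_Q>t$.}

\head{Proof:} Suppose $m_Q>t$, so that $t<1$, and let $4r<\rho<8r$. The circle $\ar B(w_Q,\rho)$ meets $\ce\sem\Om$. It also meets the connected set $\{u>t\}$, which has points inside the circle and contains the set $G$ outside it. So the circle contains an arc in $\{0<u<t\}$ along which $u$ runs from $0$ to $t$. By Schwarz's inequality,
\[
t^2\le2\pi\rho\int_{\ar B(w_Q,\rho)\cap\{0<u<t\}}|\nabla u|^2\,ds.
\]
Divide by $\rho$ and integrate over $4r<\rho<8r$ to get
\[
t^2\log2\le2\pi\int_{B(w_Q,8r)\cap\{0<u<t\}}|\nabla u|^2\,dA.
\]
The disks $B(w_Q,8r)$, $Q\in\mathcal Q_j$, have overlap bounded by an absolute constant. Summing over the squares with $m_Q>t$ and using Lemma 3.1, we find that their number times $t^2$ is at most $cMt$. $\Box$

\medskip
Define the density $\Theta_j(z)=2^j\mu(Q)$, where $Q$ is the dyadic square of side $r=2^{-j}\le r_0$ containing $z$. Let $a>0$. If $\mu(Q)>ar$, then $Q\in\mathcal Q_j$ and $Q\subset B(w_Q,2r)$, so Lemma 2.4 gives $m_Q>c^{-1}ra^{1/(p-1)}$. By Lemma 3.3 there are at most $cMr^{-1}a^{-1/(p-1)}$ such squares. Those on which $\Theta_j\le2a$ have measure at most $2ar$ each. Therefore
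\begin{equation}
\mu\{a<\Theta_j\le2a\}\le cMa^{1-1/(p-1)}=cMa^{\beta}.\tag{3.4}
\end{equation}
The exponent $\beta$ has the sign of $p-2$, and $\mu\{\Theta_j=0\}=0$. Summing (3.4) over dyadic multiples of $a$, we obtain, uniformly in $j$,
\begin{equation}
\mu\{\Theta_j\le a\}\le cMa^\beta\ \mbox{ if }p>2,\qquad
\mu\{\Theta_j>a\}\le cMa^\beta\ \mbox{ if }p<2.\tag{3.5}
\end{equation}

\head{Proof of $(a)$:} Let $E_a$ be the set where $\Theta_j>a$ for infinitely many $j$. By (3.5) and Fatou's lemma, $\mu(\ce\sem E_a)\le cMa^\beta$, which tends to $0$ as $a\to0$. So $\mu$ is concentrated on $\bigcup_{i\ge1}E_{1/i}$.

For any $J$, the set $E_a$ is covered by the maximal dyadic squares $Q$ of side $\ell(Q)\le2^{-J}$ with $\mu(Q)>a\,\ell(Q)$. These squares are disjoint, so $\sum\ell(Q)\le\mu(\ce)/a$. Hence $H^1(E_a)<\infty$, and $(a)$ follows.

\head{Proof of $(b)$:} The hypothesis on $\kappa$ means that $\kappa\beta<-1$. So (3.5) gives $\sum_j\mu\{\Theta_j>j^\kappa\}<\infty$. By the Borel--Cantelli lemma, $\mu$ is concentrated on the union of the sets
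\[
F_J=\{z:\ \Theta_j(z)\le j^\kappa\mbox{ for all }j\ge J\}.
\]
Fix $J$, let $B$ be a disk of sufficiently small radius $\rho$, and choose $j\ge J$ with $2^{-j-1}<2\rho\le2^{-j}$. Then $B$ meets at most four dyadic squares of side $2^{-j}$, so
\[
\mu(B\cap F_J)\le4\cdot2^{-j}j^\kappa\le16\rho\,(\log_21/\rho)^\kappa.
\]
Thus $H^{\lambda_\kappa}(E)=0$ implies $\mu(E\cap F_J)=0$ for every $J$, and hence $\mu(E)=0$. This proves Theorem 1, and with it Theorem A. $\Box$

\section{Preliminary Reductions for Theorem 2.}

From now on $u$ and $D$ are as in Theorem 2. After a translation and dilation, $z_0=0$ and $d(0,\ar\Om)=2$, so that $D=\Om\sem\bar B(0,1)$. Extend $u$ by $1$ on $\bar B(0,1)$ and by $0$ off $\Om$. Then $u$ has the form (2.2) with $G=\bar B(0,1)$, and the proof of Lemma 2.3 applies. Put
\[
\delta(z)=d(z,\ar D)=\min\{d(z,\ar\Om),\,|z|-1\},\qquad b(z)=\min\{u(z),\,1-u(z)\}.
\]
The following Koebe type lemma is proved in section 5.

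\head{Lemma 4.1.} {\em If $z_1\in D$, then $|\nabla u|\ge c^{-1}b(z_1)/\delta(z_1)$ at some point of $\bar B(z_1,\delta(z_1)/4)$.}

\medskip
Assuming the lemma, we first show that
\begin{equation}
|\nabla u|\approx b/\delta\quad\mbox{in }D.\tag{4.2}
\end{equation}
Locally write $\nabla u=e^hn$, where $n=(\cos\theta,\sin\theta)$, and let $\tau=(-\sin\theta,\cos\theta)$. The equations $\mbox{curl}\,\nabla u=0$ and $\nabla\cdot(e^{(p-1)h}n)=0$ read $\ar_\tau h=\ar_n\theta$ and $(p-1)\ar_nh=-\ar_\tau\theta$. So
\[
(p-1)(\ar_nh)\,n+(\ar_\tau h)\,\tau=(-\theta_y,\theta_x),
\]
and this field is divergence free. Thus $h=\log|\nabla u|$ solves a linear divergence form equation whose coefficient matrix is symmetric with eigenvalues $1$ and $p-1$. Moser's Harnack inequality [GT01, Theorem 8.20] holds for nonnegative solutions of this equation, with a constant depending only on $p$.

Fix $z_1\in D$ and write $b=b(z_1)$, $\delta=\delta(z_1)$. Lemma 2.1$(iii)$, applied to $u$ and to $1-u$, gives $|\nabla u|\le c_0b/\delta$ in $B(z_1,\delta/2)$, with $c_0=c_0(p)$. So $\log(c_0b/\delta)-h$ is a nonnegative solution in this disk. By Lemma 4.1 it is at most $c$ at some point of $\bar B(z_1,\delta/4)$. By Harnack's inequality it is at most $c$ at $z_1$. This proves (4.2).

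It remains to check that $b(z)/\delta(z)\approx u(z)/d(z,\ar\Om)$. Take $w\in\ar\Om$ with $|w|=2$. By Lemma 2.1$(ii)$, $u\le1/2$ at a point of the segment $[0,w]$ whose distance from $w$ is a small constant depending only on $p$. Harnack's inequality for $1-u$ in $\{1<|z|<2\}$ then gives $1-u\ge c^{-1}$ on $|z|=3/2$. By the maximum principle the same bound holds for $|z|\ge3/2$. Also $d(z,\ar\Om)\le|z|+2\le7(|z|-1)$ there. Hence
\begin{equation}
b(z)\approx u(z)\quad\mbox{and}\quad\delta(z)\le d(z,\ar\Om)\le7\delta(z)\qquad\mbox{if }z\in D,\ |z|\ge3/2.\tag{4.3}
\end{equation}
Finally, compare $u$ with radial solutions $A_1+A_2|z|^\beta$, from below in $\{1<|z|<2\}$ and from above in $\{1<|z|<3/2\}$. For $1<|z|<3/2$ this gives $u(z)\approx1$ and $1-u(z)\approx|z|-1=\delta(z)$. Since $d(z,\ar\Om)\approx1$ there, both $b/\delta$ and $u/d(z,\ar\Om)$ are $\approx1$. Thus Theorem 2 follows from Lemma 4.1.

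\section{Proof of Theorem 2.}

We prove Lemma 4.1. If $|z_1|\ge3/2$, let $w$ be a point of $\ar\Om$ nearest to $z_1$. Otherwise let $w=z_1/|z_1|$. In both cases $L=|z_1-w|$ satisfies $\delta(z_1)\le L\le7\delta(z_1)$, by (4.3), and every circle about $w$ of radius less than $L$ meets $\ce\sem D$. Now dilate so that $\delta(z_1)=1$. Then the circles
\[
\ar B(w,\rho),\qquad L-1/4<\rho<L,
\]
lie in $B(w,7)$, and each meets both $B(z_1,1/4)$ and $\ce\sem D$. Put $b=b(z_1)$ and $\epsilon=\max_{\bar B(z_1,1/4)}|\nabla u|>0$. We must show that $b\le c\epsilon$.

The form $|\nabla u|^{p-2}(u_x\,dy-u_y\,dx)$ is closed in the ring $D$. Its period is $P=\int_{\Gamma_t}|\nabla u|^{p-1}ds$, independently of $t$. Integrating it from $z_1$ defines the stream function $v:D\to\re/P\mathbb Z$, with $v(z_1)=0$ and $|\nabla v|=|\nabla u|^{p-1}$. Along each $\Gamma_t$, $v$ goes once around the circle $\re/P\mathbb Z$, monotonically and with speed $|\nabla u|^{p-1}$. Let $|v|$ denote the distance from $v$ to $0$ on this circle, and define
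\[
g=\max\{\,|u-u(z_1)|,\ |v|^{1/(p-1)}\}\quad\mbox{in }D.
\]
Then $g<\epsilon$ in $B(z_1,1/4)$. By the coarea formula, for every $a>0$,
\begin{equation}
\int_{\{g<a\}}|\nabla u|^p\,dA=\int_{\{t:\,|t-u(z_1)|<a\}}\int_{\Gamma_t\cap\{|v|<a^{p-1}\}\cap D}|\nabla u|^{p-1}\,ds\,dt\le2a\cdot2a^{p-1}=4a^p.\tag{5.1}
\end{equation}

Suppose $\epsilon\le a<b/2$, and let $S_a=\{a<g<2a\}\cap B(w,7)$. We claim that its area satisfies
\begin{equation}
|S_a|\ge c^{-1}.\tag{5.2}
\end{equation}
Follow one of the above circles from a point of $B(z_1,1/4)$ until it first leaves $D$. At the start $g<a$, and at the exit point $|u-u(z_1)|\ge b>2a$. So the circle contains an arc in $S_a$ along which $g$ runs from $a$ to $2a$. Between the ends of this arc, either $u$ changes by at least $a$, or $|v|$ changes by at least $(2^{p-1}-1)a^{p-1}$. In either case, with $f=|\nabla u|/a$, the integral of $f+f^{p-1}$ over the arc is at least $c^{-1}$.

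Integrate over $\rho$ and apply H\"older's inequality. Since $\int_{S_a}f^p\,dA\le4\cdot2^p$ by (5.1), we get
\[
c^{-1}\le\int_{S_a}(f+f^{p-1})\,dA\le c\left(|S_a|^{1-1/p}+|S_a|^{1/p}\right),
\]
which proves (5.2).

The sets $S_a$ with $a=\epsilon,2\epsilon,4\epsilon,\dots$ are disjoint subsets of $B(w,7)$. By (5.2), at most $c$ of these values of $a$ can be less than $b/2$. Hence $b\le c\epsilon$. This proves Lemma 4.1 and Theorem 2. $\Box$

\end{document}
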